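\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rmax}{\widetilde{\max}}

\title{Singular leaves, H\"older convergence, and K\"ahler quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Wu proved that Griffiths extremal metrics quantize the homogeneous complex Monge--Amp\`ere equation on $D\times X$ in the uniform topology, and expected $C^{1,\alpha}$-convergence for smooth boundary data. When $D$ is a Riemann surface, we prove convergence in $C^\beta$ up to the boundary for all $\beta<2/\dim X$, which confirms the expectation when $X$ is a curve. We disprove it on every polarized manifold of dimension at least two. From dimension three on, even $C^1$-convergence fails, and from dimension four on it fails for Bergman geodesics.
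\end{abstract}

\section{Introduction}

Let $(L,h)$ be a Hermitian line bundle over a compact connected complex manifold $X$ of dimension $n$. Locally we write $h=e^{-\varphi}$, and we assume that $\omega=i\ddbar\varphi$ is K\"ahler. Let $D$ be a relatively compact, smooth, strongly pseudoconvex domain in a complex manifold of dimension $m$, and let $\pi:D\times X\to X$ be the projection. We call $v\in C^\infty(\partial D\times X)$ \emph{regular} if each $v_z=v(z,\cdot)$ lies in the space $\mathcal H_\omega$ of K\"ahler potentials. For such $v$ there is a unique continuous solution $u$ of
\begin{equation}\label{eq:MA}
\omega_u:=\pi^*\omega+i\ddbar u\ge0,\qquad \omega_u^{n+m}=0,\qquad u|_{\partial D\times X}=v.
\end{equation}

To quantize $u$, put $H_k(v_z)(s)=\int_Xh^k(s,s)e^{-kv_z}\omega^n$ for $s\in H^0(X,L^k)$, and let $H_k^*(v_z)$ be the dual norm. A Finsler metric on $D\times H^0(X,L^k)^*$ is \emph{Griffiths negative} if it is plurisubharmonic (psh) on the total space. Following Darvas--Wu \cite{DW}, let $U^{\mathcal M,k}$ be the upper envelope of all such metrics with boundary values at most $H_k^*(v)$, and let $U^{\mathcal N,k}$ be the envelope of those that are norms. Throughout, $U^k$ stands for either envelope, and $u_k=FS_k^*(U^k)$. In a local frame of $L$ this means
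\[
u_k=\frac1k\log K-\varphi,\qquad K(z,x):=U^k_z(\mathrm{ev}_x)^2,\qquad \mathrm{ev}_x(s)=s(x).
\]
The main theorem of \cite{DW} states that $u_k\to u$ uniformly, even for continuous data. Its authors expected that for smooth data the convergence holds in $C^{1,\alpha}$, at least when $\partial D$ is Levi flat, and noted that this was open already for $m=1$. We show that the answer depends on the dimension of $X$.

\paragraph{Convergence of derivatives.} We write $C^\beta=C^{1,\beta-1}$ for $1<\beta<2$, and fix a K\"ahler form $\Omega$ on $\overline D\times X$.

\begin{theorem}\label{thm:pos}
Suppose that $m=1$ and $v$ is regular. For large $k$,
\begin{equation}\label{eq:lap}
0\le\pi^*\omega+i\ddbar u_k\le Ck^{n-1}(\log k)\,\Omega\quad\text{on }\overline D\times X,
\end{equation}
and for all $0\le\beta<2$ and $\epsilon>0$,
\[
\|u_k-u\|_{C^\beta(\overline D\times X)}\le C_{\beta,\epsilon}\,k^{-1+n\beta/2+\epsilon}.
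\]
In particular, if $n=1$ then $u_k\to u$ in $C^{1,\alpha}(\overline D\times X)$ for every $\alpha<1$.
\end{theorem}

Convergence in $C^2$ is impossible in general, since $u$ need not be $C^2$ \cite{DL}.

When $D$ is an annulus and $v$ is rotation invariant, $u$ is a weak Mabuchi geodesic and the $u_k$ are the Bergman geodesics. Their convergence goes back to Phong--Sturm \cite{PS}, and Berndtsson \cite{Brn2} obtained the uniform rate $k^{-1}\log k$. For other uniform convergence theorems see \cite{BK,Wu,Fi}. Convergence of derivatives is known under symmetry assumptions, by Song--Zelditch \cite{SZ} and Rubinstein--Zelditch \cite{RZ} on toric varieties, and by Feng \cite{Fe} on abelian varieties.

The closest work to ours is that of B\l ocki--Darvas \cite{BD}. They prove $C^{1,\alpha}$-convergence for the quantization of a single potential whose curvature is bounded above and below by positive constants, and they record the case of geodesics as open. Solutions of \eqref{eq:MA} have no such lower bound, by Ross--Witt Nystr\"om \cite{RWN} and Xiao--Yao \cite{XY}. Like \cite{BD}, we combine Bergman's extremal formula with the Ohsawa--Takegoshi theorem. We avoid the lower bound by extending from a complex line instead of a point.

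\paragraph{Counterexamples in higher dimensions.} Our main result shows that the last assertion of Theorem \ref{thm:pos} is special to curves.

\begin{theorem}\label{thm:neg}
Let $(X,L,h)$ be arbitrary.

\noindent(i) Let $D$ be the unit ball of $\C^m$, $m\ge1$. If $n\ge3$, there are a regular $v$ and a point $p_0\in D\times X$ such that no subsequence of $u_k$ converges in $C^1$ on any neighborhood of $p_0$. If $n=2$, there are a regular $v$ and $p_0\in D\times X$ such that $u_k$ is unbounded in $C^{1,\alpha}$ on every neighborhood of $p_0$, for every $\alpha>1/2$.

\noindent(ii) If $n\ge4$, there are two potentials in $\mathcal H_\omega$ for which the midpoints of the Bergman geodesics have no subsequence converging in $C^1(X)$. If $n=3$, there are two potentials for which the midpoints are unbounded in $C^{1,\alpha}(X)$ for every $\alpha>1/2$.
\end{theorem}

Thus, over the disc, $C^{1,\alpha}$-convergence holds for all regular data and all $\alpha<1$ if and only if $\dim X=1$. The next result shows that $C^1$ is the exact threshold on $\mathbb P^n$ for $n\ge3$.

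\begin{theorem}\label{thm:Pn}
If $X=\mathbb P^n$, $D\subset\C^m$ and $v$ is regular, then $u_k\to u$ in $C^\beta(\overline D\times X)$ for every $\beta<1$.
\end{theorem}

Some finer questions are not settled here. They include the range $1\le\beta\le3/2$ when $n=2$, the range $2/n\le\beta<1$ on a general $X$, and $C^{1,\alpha}$-convergence for geodesics on surfaces or for $n=1<m$.

\paragraph{Organization.} Section \ref{sec:mot} explains the idea of the counterexamples, and Section \ref{sec:pre} collects known results. Theorems \ref{thm:pos} and \ref{thm:Pn} are proved in Section \ref{sec:pos}, and Theorem \ref{thm:neg} in Section \ref{sec:neg}.

\section{Motivation: singular leaves and weakly holomorphic functions}\label{sec:mot}

This section is heuristic and is not used in the proofs. Consider a curve $V=\{q=0\}$ in $\C_t\times\C^N_y$, singular at the origin. Let $F=f(y)/t$ be a meromorphic function that is continuous on $V$ and vanishes at $0$, but is not the restriction to $V$ of a holomorphic function. Suppose that $\varphi+u$ looks like $|q|^2+2\re F$ near $V$, so that $V$ is a singular leaf of $u$.

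A section of $L^k$ concentrated along $V$ should then look like $e^{kF}$ times a bounded factor. However, $e^{kF}$ does not extend holomorphically across the singular point. Both $te^{kF}$ and $(1-kF)e^{kF}$ can extend, but the second has a norm $k$ times larger. Hence $K(t,0)$ should be proportional to $|t|^2+k^{-2}$, and the gradient of $k^{-1}\log(|t|^2+k^{-2})$ does not tend to zero uniformly.

To cut off $F$ away from $V$ while keeping the weight psh, we need $|F|\lesssim|q|^2$ there. The Brian\c con--Skoda theorem \cite{BS} suggests that such an $F$ can fail to extend only when $N\ge3$, with $N=2$ as the borderline. This accounts for the dimensions in Theorem \ref{thm:neg}.

\section{Preliminaries}\label{sec:pre}

Constants $c,C>0$ are independent of $k$, which is always large. We write $\phi=\varphi+u$ for the local weight of $u$, and $\rmax$ for a regularized maximum \cite[Chapter I]{De}. We use the following known results.

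\smallskip\noindent\textbf{(E)} \cite[Sections 4 and 5]{DW} The envelope $U^k$ is Griffiths negative and attains its boundary values, and $u_k$ is $\pi^*\omega$-psh. The solution $u$ is the largest $\pi^*\omega$-psh function with boundary values at most $v$. A regular $v$ has a smooth extension $\underline u$ with $\omega_{\underline u}>0$ on $\overline D\times X$.

\smallskip\noindent\textbf{(B)} \cite{Brn1}, in the form of \cite[Section 5]{DW}. If $u'$ is continuous and $k\omega_{u'}+\pi^*\Ric\omega\ge0$, then $z\mapsto H_k^*(u'_z)$ is Griffiths negative.

\smallskip\noindent\textbf{(H)} \cite[Chapter VIII]{De} Let $M$ be a pseudoconvex Euclidean domain or a point, and let $\omega'$ be the product K\"ahler form on $M\times X$. Suppose that a weight $\varrho$ satisfies $k\pi^*\omega+i\ddbar\varrho+\pi^*\Ric\omega\ge a\omega'$ with $a>0$. Then every $\bar\partial$-closed $L^k$-valued $(0,1)$-form $\Xi$ of finite norm equals $\bar\partial W$ with $\|W\|^2\le a^{-1}\|\Xi\|^2$, in the $L^2$ norms of $h^ke^{-\varrho}$.

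\smallskip\noindent\textbf{(OT)} \cite{OT} Given a psh weight on a polydisc of radius $r$, a holomorphic function on a central coordinate slice of codimension $j$ extends to the polydisc. The squared weighted $L^2$ norm is multiplied by at most $Cr^{2j}$, where $C$ depends only on the dimension.

\smallskip
We also use the mean value inequality at scale $k^{-1/2}$. For $s$ holomorphic and $z\in\partial D$,
\begin{equation}\label{eq:mean}
|s(x)|^2e^{-k(\varphi+v_z)(x)}\le Ck^n\int_{B(x,k^{-1/2})}|s|^2e^{-k(\varphi+v_z)}\omega^n,
\end{equation}
where $C$ depends on $v_z$ only through its $C^2$ norm.

\begin{lemma}\label{lem:basic}
(a) Let $\Delta\subset\C$ be a bounded domain, and let $t\mapsto(z(t),\xi_t)$ be holomorphic near $\overline\Delta$, with $z(\Delta)\subset D$, $z(\partial\Delta)\subset\partial D$ and $\xi_t\in H^0(X,L^k)^*$. Then $U^k_{z(t)}(\xi_t)\le\max_{t'\in\partial\Delta}H_k^*(v_{z(t')})(\xi_{t'})$ on $\Delta$.

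\noindent(b) If $G$ is a holomorphic section of $L^k$ near $\overline D\times X$ and $H_k(v_z)(G(z,\cdot))\le1$ for $z\in\partial D$, then $K\ge|G|^2$.

\noindent(c) Changing $v$ by at most $a$ in the uniform norm changes $u_k$ by at most $a$.
\end{lemma}

\begin{proof}
Part (a) is the maximum principle. For (b), the maximum of $|\xi(G(z,\cdot))|$ and a small constant norm is a candidate for both envelopes. For (c), $u_k$ is increasing in $v$, and adding a constant to $v$ adds the same constant to $u_k$.
\end{proof}

The following rate comes from the arguments of \cite{Brn2,DW}.

\begin{prop}\label{prop:rate}
If $v$ is regular, then $ce^{k\phi}\le K\le Ck^ne^{k\phi}$. In particular, $|u_k-u|\le Ck^{-1}\log k$.
\end{prop}

\begin{proof}
The upper bound holds on the boundary by \eqref{eq:mean}, hence everywhere by (E). For a large constant $a_0$, put $u'=u+\frac{a_0}k(\underline u-u)$. Then $k\omega_{u'}\ge a_0\omega_{\underline u}$, so by (B),
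\begin{equation}\label{eq:barrier}
H_k^*(u'_z)\le U^k_z,\qquad |ku'-ku|\le C.
\end{equation}
Ohsawa--Takegoshi extension from the point $x$ gives $s\in H^0(X,L^k)$ with $|s(x)|^2=e^{k\phi(z,x)}$ and $H_k(u'_z)(s)\le C$. This proves the lower bound.
\end{proof}

\section{A Laplacian estimate and H\"older convergence}\label{sec:pos}

Suppose that $m=1$. Then $\partial D\times X$ is Levi flat, and $u\in C^{1,1}(\overline D\times X)$ by \cite{CTW}. Moreover, $U^k$ is dual to the flat Hermitian metric $\mathbf H_z$ on $\overline D\times H^0(X,L^k)$ with boundary values $H_k(v)$, and this metric is smooth up to the boundary \cite{CS,Do,DW}.

Locally on $\overline D$ there is therefore a holomorphic orthonormal frame $(G_j)$, and $K=\sum|G_j|^2$. By a \emph{unit parallel section} we mean $G=\sum c_jG_j$ with constants satisfying $\sum|c_j|^2=1$. If $\zeta$ is one of the local coordinates $z,x_1,\dots,x_n$, Bergman's formula reads
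\begin{equation}\label{eq:bergman}
\partial_\zeta\partial_{\bar\zeta}\log K(p)=\frac{\sup\{|\partial_\zeta G(p)|^2:\ G\text{ unit parallel},\ G(p)=0\}}{K(p)}.
\end{equation}
It is checked by choosing the frame so that $G_j(p)=0$ for $j\ge2$. By Proposition \ref{prop:rate} and \eqref{eq:barrier},
\begin{equation}\label{eq:two}
|G|^2\le Ck^ne^{k\phi},\qquad \mathbf H_z\le H_k(u'_z)\le CH_k(u_z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Fix $p=(z_0,x_0)\in D\times X$, a unit parallel section $G$ with $G(p)=0$, and a coordinate $\zeta$ centered at $p$. To prove \eqref{eq:lap}, it suffices by \eqref{eq:bergman} to show that
\begin{equation}\label{eq:goal}
|\partial_\zeta G(p)|^2\le Ck^n(\log k)K(p).
\end{equation}
Let $r,\Delta,P$ be as in Lemma \ref{lem:ext} below.

\emph{Case 1: $r=\dist(z_0,\partial D)$.} On the $\zeta$-axis of $\Delta\times P$ the function $g=G/\zeta$ is holomorphic. We have
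\[
|g|^2e^{-k\phi}\le Ck^n\min(|\zeta|^{-2},k^2).
\]
For $|\zeta|\ge1/k$ this is \eqref{eq:two}. For $|\zeta|<1/k$ it follows from the maximum principle, because $\phi$ is Lipschitz. Hence $\int|g|^2e^{-k\phi}\le Ck^n\log k$ on this axis.

By (OT) and Lemma \ref{lem:ext}, there is a holomorphic section $G'$ on $\Delta\times X$ with
\[
G'(p)=\partial_\zeta G(p),\qquad \int_{\Delta\times X}|G'|^2e^{-k\phi}\le Cr^{2n}k^n\log k.
\]
Since $\mathbf H$ is flat, $z\mapsto\mathbf H_z(G'(z,\cdot))$ is subharmonic. By \eqref{eq:two}, its value at $z_0$ is at most $Cr^{2n-2}k^n\log k$. As $|G'(p)|^2\le K(p)\mathbf H_{z_0}(G')$, we obtain \eqref{eq:goal}.

\emph{Case 2: $\dist(z_0,\partial D)<r=\sqrt{A/k}$.} Apply (OT) from $x_0$ to $P$, and then Lemma \ref{lem:ext} and \eqref{eq:two}. This gives $K(p)\ge ck^ne^{k\phi(p)}$.

Let $\ell$ be an affine holomorphic function with $\phi-2\re\ell=O(|\cdot-p|^2)$, and put $g=k^{-n/2}Ge^{-k\ell}$. It suffices to show that $|\partial_\zeta g(p)|\le C/r$, since then the quantity in \eqref{eq:bergman} is at most $Ck$. Within distance $10r$ of $p$ we have $|g|\le C$, so Cauchy's estimate settles the case $\zeta=x_j$.

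For $\zeta=z$, let $z_1\in\partial D$ be nearest to $z_0$, and consider the subharmonic function $\log|r\partial_zg(\cdot,x_0)|$ on $D\cap\{|z-z_1|<2r\}$. On $\partial D$ it is at most $C$, by Lemma \ref{lem:bdry} below. On the remaining circular arc it is at most $C+\log(r/\dist(z,\partial D))$, by Cauchy's estimate. This last function has bounded angular integral, and harmonic measure at $z_0$ has bounded angular density on the arc. Thus $|r\partial_zg(p)|\le C$, which completes the proof of \eqref{eq:lap}.

It remains to estimate $e_k=u_k-u$. We know that $|e_k|\le Ck^{-1}\log k$ and $|\Delta_\Omega e_k|\le Ck^{n-1}\log k$. The boundary values of $e_k$ are bounded in $C^2(\partial D\times X)$ by the Bergman kernel expansion \cite{Ze,MM}. (The expansion is uniform in $z$ to all orders, and the $z$-derivatives of $Ke^{-k\phi}$ along $\partial D$ grow at most polynomially in $k$. By interpolation it may therefore be differentiated in $z$.) The $W^{2,p}$ estimates for the Dirichlet problem now give $\|e_k\|_{C^{\beta'}}\le C_{\beta'}k^{n-1}\log k$ for every $\beta'<2$. Interpolating with the uniform bound finishes the proof.
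\end{proof}

\begin{lemma}\label{lem:ext}
There are constants $A,c,C$ with the following property. Given $p=(z_0,x_0)$, put $r=\max(\dist(z_0,\partial D),\sqrt{A/k})$, and let $P\subset X$ be the coordinate polydisc of radius $cr$ about $x_0$. Let $\Delta$ be the coordinate disc of radius $cr$ about $z_0$ if $r=\dist(z_0,\partial D)$, and let $\Delta=\{z_0\}$ otherwise. For every holomorphic $g$ on $\Delta\times P$ there is a holomorphic section $G'$ of $L^k$ on $\Delta\times X$ such that
\[
G'(p)=g(p),\qquad\int_{\Delta\times X}|G'|^2e^{-k\phi}\le C\int_{\Delta\times P}|g|^2e^{-k\phi}.
\]
\end{lemma}

\begin{proof}
We first find a smooth function $\lambda$ with
\[
\omega_\lambda\ge c\pi^*\omega,\qquad \lambda\le u+Cr^2\ \text{ on }\Delta\times X,\qquad\lambda\ge u-Cr^2\ \text{ on }\Delta\times P.
\]
If $z_0$ lies outside a fixed collar of $\partial D$, take $\lambda=0$. Otherwise let $z_1\in\partial D$ be nearest to $z_0$, and put $\lambda_0=v(z_1,x)+2\re\big(\partial_zu(z_1,x_0)(z-z_1)\big)$. Since $u\in C^{1,1}$, we have $|u-\lambda_0|\le C(r^2+r\dist(x,x_0))$. We obtain $\lambda$ by subtracting from $\lambda_0$ a small fixed multiple of a smooth function comparable to $\dist(x,x_0)^2$.

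Let $\theta(x)$ be a cutoff at scale $r$, supported in $P$ and equal to $1$ on $\frac12P$. Consider the weight
\[
\varrho=(k-Ar^{-2})u+Ar^{-2}\lambda+r^{-2}|z-z_0|^2+n\theta\log(|x-x_0|^2/r^2).
\]
The coefficient of $u$ is nonnegative, and the complex Hessian of the last term is at least $-Cr^{-2}\omega$. So for large $A$, (H) applies with $a=cr^{-2}$. Moreover $\varrho\le ku+C$ everywhere, and $\varrho\ge ku-C$ on the support of $\bar\partial\theta$. Solve $\bar\partial W=g\bar\partial\theta$, noting that $|\bar\partial\theta|\le C/r$. The pole of $\varrho$ forces $W(p)=0$, so $G'=\theta g-W$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:bdry}
Every unit parallel section satisfies $|\partial_zG-k(\partial_zu)G|^2\le Ck^{n+1}e^{k\phi}$ on $\partial D\times X$.
\end{lemma}

\begin{proof}
We complement the upper barrier in \eqref{eq:two} by a lower one. Choose a smooth $\chi_0$ with $e^{-\chi_0}\omega_{v_z}^n=\omega^n$ on the boundary fibers. Put $\chi=\chi_0+a(u-\underline u)$, with $a$ so large that $i\ddbar\chi\le a\omega_u$, and define
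\[
\mathbf M_z(s)=\int_X|s|^2e^{-k\phi-\chi}\omega_{u_z}^n.
\]
This is continuous on $\overline D$ and equals $\mathbf H_z$ on $\partial D$. For a unit parallel section $G$, the $C^{1,1}$ function $f=|G|^2e^{-k\phi-\chi}$ satisfies $i\ddbar f\ge-(k+a)f\omega_u$. As in \cite{BB}, wedging with $\omega_u^n$ and using \eqref{eq:MA} gives $i\ddbar(f\omega_u^n)\ge0$. So $\mathbf M_z(G)$ is subharmonic, and hence so is $\sup_s\mathbf M_z(s)/\mathbf H_z(s)$. By the maximum principle,
\[
\mathbf M_z\le\mathbf H_z\le H_k(u'_z),\quad\text{with equality on }\partial D.
\]

Let $z=0$ be a boundary point. Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product defining $H_k(v_0)$, and put $b=\partial_zu(0,\cdot)$, a Lipschitz function. For fixed $k$ and holomorphic $s$ with $\|s\|=1$, we claim that both barriers equal
\[
1-2\re\big(kz\langle bs,s\rangle\big)+O(\sqrt k|z|)+o(|z|)\quad\text{as }z\to0,
\]
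where the $O$ is uniform in $k$. Only the variation of the measure in $\mathbf M_z$ needs comment. Put $f_0=|s|^2e^{-k\phi-\chi}|_{z=0}$. Cauchy's estimates at scale $k^{-1/2}$ give $\int_X|df_0|\le C\sqrt k$. Integrating by parts and using $u\in C^{1,1}$,
\[
\Big|\int_Xf_0(\omega_{u_z}^n-\omega_{v_0}^n)\Big|\le C\sup_X|d(u_z-v_0)|\int_X|df_0|\le C\sqrt k|z|.
\]
The cross term between the variations of the integrand and of the measure is $o(|z|)$, because $\omega_{u_z}^n\to\omega_{v_0}^n$ weakly. This proves the claim. By polarization,
\[
|(\partial_z\mathbf H)_0(s,s')+k\langle bs,s'\rangle|\le C\sqrt k\|s\|\|s'\|.
\]

Since $G$ is parallel, $\langle\partial_zG,s'\rangle=-(\partial_z\mathbf H)_0(G,s')$. Hence the orthogonal projection of $\sigma=\partial_zG-kbG$ onto the holomorphic sections has norm at most $C\sqrt k$. Also $\|\bar\partial\sigma\|\le Ck$, so (H) with $a=ck$ gives the same bound for the orthogonal part. Thus $\|\sigma\|\le C\sqrt k$. To finish, apply \eqref{eq:mean} to the holomorphic section $\partial_zG-kb(x)G$, using that $k|b-b(x)|\le C\sqrt k$ on $B(x,k^{-1/2})$.
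\end{proof}

\subsection{Projective space}

\begin{proof}[Proof of Theorem \ref{thm:Pn}]
By Proposition \ref{prop:rate} and interpolation, it suffices to bound $u_k$ in $C^\beta$ for each $\beta<1$.

The group $SU(n+1)$ acts on $L$. An element at distance $a$ from the identity changes each norm $H_k^*(v_z)$ by a factor of at most $e^{Cka}$. It preserves Griffiths negativity, so it changes $U^k$ by at most the same factor. Hence $u_k$ is uniformly Lipschitz in $x$.

For the variable $z$ we use Walsh's translation argument \cite{Wa}. Fix $\xi\ne0$ and put $E(z)=k^{-1}\log U^k_z(\xi)$. By (B), $E$ lies above $k^{-1}\log H_k^*(\underline u_z)(\xi)$, which is uniformly Lipschitz and has the same boundary values. Being subharmonic, $E$ lies below the harmonic extension of these values. Hence $|E(z)-E(z')|\le C|z-z'|^\beta$ whenever $z'\in\partial D$, uniformly in $\xi$.

It follows that for $a\in\C^m$ the metric $\max(U^k_z,e^{-Ck|a|^\beta}U^k_{z+a})$ on $D\cap(D-a)$, extended by $U^k$, is a candidate for the envelope. Therefore $U^k_{z+a}\le e^{Ck|a|^\beta}U^k_z$, which is the required bound.
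\end{proof}

\section{Singular leaves and the failure of $C^1$-convergence}\label{sec:neg}

\subsection{The local model}

Fix $N\ge2$ and an even integer $d\ge100$. In the variables $w=(t,y)\in\C\times\C^N$, put
\begin{gather*}
Q_1=y_1^d+y_2^d,\qquad Q_2=(y_1y_2)^{d/2},\qquad Q_j=y_j^d\quad(3\le j\le N),\\
f=(y_1^d-y_2^d)(y_1y_2)^{d/2-1}\prod_{j\ge3}y_j^{d-1}.
\end{gather*}
The map $Q$ is finite of degree $d^N$, and $f$ is a nonzero constant multiple of its Jacobian determinant. Choose a regular value $\mathbf c$ such that every $\eta\in Q^{-1}(\mathbf c)$ has $|\eta|\le1$. Define
\[
q=Q(y)-t^d\mathbf c,\qquad V=\{q=0\},\qquad\psi=|q|^2(1+|w|^2),\qquad F=f/t.
\]
Then $V$ is the union of the $d^N$ lines $\C(1,\eta)$. The function $F$ is homogeneous of degree $\nu=N(d-1)-1$ and has no zeros on $V\setminus0$. On bounded sets the Levi form of $\psi$ satisfies
\begin{equation}\label{eq:levi}
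|dq|^2+\sum_j|w_j\,dq+q\,dw_j|^2\ge c|q|^2|dw|^2.
\end{equation}
Finally, set $\gamma=2/3$ if $N=2$, and $\gamma=1$ if $N\ge3$. The polynomials $Q_1,Q_2$ were chosen for the following property.

\begin{lemma}\label{lem:alg}
Let $I=(Q_1,\dots,Q_N)$. For $j\ge2$ we have $f^j\in I^{b_j}$, where $b_j=\lceil2\gamma j\rceil$.
\end{lemma}

\begin{proof}
We have $(y_1^d-y_2^d)^2=Q_1^2-4Q_2^2\in I^2$. Each of the other $N-1$ displayed factors of $f$ has its square in $I$ and its cube in $I^2$. Hence $f^2\in I^{N+1}$ and $f^3\in I^{2N}$, which settles $j=2,3$. The other powers are products of these two.
\end{proof}

Fix a smooth function $0\le\chi\le1$ on $\C^{N+1}\setminus0$ that is homogeneous of degree zero, equals $1$ near $V\setminus0$, and is supported in $\{t\ne0\}$. Then $\chi F$ is a $C^2$ function on $\C^{N+1}$.

\begin{lemma}\label{lem:model}
Fix $\delta>0$, let $\varepsilon>0$ be sufficiently small, and put
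\[
\kappa=\varepsilon k^\gamma,\qquad\Lambda=\delta k\psi+2\kappa\re(\chi F)+|w|^2.
\]
On $\{|w|\le50\}$ the function $\Lambda$ is psh, and there is a smooth function $S=S_k$ with
\[
|S|^2e^{-\Lambda}\le Ce^{-\delta k\psi/2},\qquad|\bar\partial S|^2e^{-\Lambda}\le Ck^{-d/5},
\]
and $S(t,0)=t(1+o(1))$ uniformly for $|t|\le k^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the closure of $\{\chi\ne1\}$. On this cone $|q|\ge c|w|^d$. Since $\nu-2\ge2\gamma d$,
\begin{equation}\label{eq:dom}
\kappa|w|^{\nu-2}\le C\varepsilon(k|w|^{2d})^\gamma\le C\varepsilon(1+k|q|^2)\quad\text{on }\mathcal C.
\end{equation}
Off $\mathcal C$ the function $\chi F$ is holomorphic, and on $\mathcal C$ its Hessian is $O(|w|^{\nu-2})$. So \eqref{eq:levi} and \eqref{eq:dom} show that $\Lambda$ is psh for small $\varepsilon$.

For $2\le j\le d$, use Lemma \ref{lem:alg} to write $f^j=\sum_{|J|=b_j}a_J(y)Q^J$ with homogeneous $a_J$, and put $R_j=\sum a_Jq^J$. Then $R_j\equiv f^j$ modulo $t^d$. As $j\nu\ge b_jd$, on the support of $\chi$ we have
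\begin{equation}\label{eq:R}
|\kappa^jt^{-j}R_j|\le C\kappa^j|w|^{j\nu-b_jd}|q|^{b_j}\le C(k|q|^2)^{b_j/2}.
\end{equation}
Define constants $c_j$ by $(1+a)e^{-a}=1+\sum_{j\ge2}c_ja^j$, and set
\[
S_{\rm out}=te^{\kappa F}\Big(1+\sum_{j=2}^dc_j\kappa^jt^{-j}R_j\Big)=\sum_{j\ge0}\kappa^jt^{1-j}A_j(w).
\]
The $A_j$ are homogeneous polynomials, with $A_0=1$ and $A_1=f$. Since $R_j\equiv f^j$, the choice of $c_j$ gives $A_j\equiv0$ modulo $t^d$ for $2\le j\le d$. Consequently
\[
S_{\rm in}=\sum_{j=0}^d\kappa^jt^{1-j}A_j=t+\kappa f+\cdots
\]
is a polynomial, whose $j$th term has degree $j\nu+1$ in $w$.

Let $r=k^{-9/(20d)}$, so that $kr^{2d}=k^{1/10}$ and $\kappa r^\nu\le k^{-1/5}$. Let $\theta$ be a cutoff supported in $\{|w|<2r\}$, with $\theta=1$ for $|w|\le r$ and $|d\theta|\le C/r$. We take
\[
S=\theta S_{\rm in}+(1-\theta)\chi S_{\rm out}.
\]
The assertion about $S(t,0)$ is immediate from the form of $S_{\rm in}$.

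On the support of $\theta$, both $S_{\rm in}$ and $\kappa\chi F$ are bounded, so $|S_{\rm in}|^2e^{-\Lambda}\le Ce^{-\delta k\psi}$. On the support of $\chi$, \eqref{eq:dom} gives $2\kappa(1-\chi)|F|\le1+\delta k\psi/4$ for small $\varepsilon$. Together with \eqref{eq:R}, this yields $|S_{\rm out}|^2e^{-\Lambda}\le Ce^{-\delta k\psi/2}$ there. The first estimate follows.

For the second, we compute
\[
\bar\partial S=(S_{\rm in}-\chi S_{\rm out})\bar\partial\theta+(1-\theta)S_{\rm out}\bar\partial\chi,
\]
which is supported in $\{|w|\ge r\}$. On $\mathcal C$ the preceding bounds give $|\bar\partial S|^2e^{-\Lambda}\le Cr^{-2}\exp(-ck^{1/10})$. Off $\mathcal C$, only $(S_{\rm in}-S_{\rm out})\bar\partial\theta$ remains. On its support $\Lambda\ge-C$, and Taylor's formula in $\kappa$ gives
\[
|S_{\rm in}-S_{\rm out}|\le Cr(\kappa r^\nu)^{d+1}\le Crk^{-d/5}.\qedhere
\]
\end{proof}

\subsection{A lower bound for second differences}

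Choose coordinates and a frame of $L$ near a point of $X$ such that $\varphi=|x|^2+O(|x|^3)$. After rescaling both, the chart contains the closure of $B=\{|x|<40\}$, and for some $\mu_0>0$,
\[
\varphi<-2\mu_0\ \text{ on }\{|x|\le20\},\qquad\varphi>2\mu_0\ \text{ near }\partial B.
\]
Let $g(z,x)$ be defined for $x\in\overline B$, with $|g|<\mu_0$. We put $\widehat g=\rmax(g,\varphi)-\varphi$ and extend it by zero to $X$, where $\rmax(a,b)=\max(a,b)$ for $|a-b|\ge\mu_0$. Then $\varphi+\widehat g=g$ on $\{|x|\le20\}$. The map $g\mapsto\widehat g$ is increasing and $1$-Lipschitz in the uniform norm. It takes psh functions to $\pi^*\omega$-psh functions. If $g$ is smooth on $\partial D\times\overline B$ and strictly psh in $x$, then $\widehat g$ is regular.

We place the model in $D\times B$ in two ways, one for each part of Theorem \ref{thm:neg}.
\begin{itemize}
\item[(i)] $D$ is the unit ball, $N=n$, $z=(t,\zeta)\in\C\times\C^{m-1}$, $x=y$, and $p_0=(0,0)$.
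\item[(ii)] $D=\{1<|z|<4\}$, $N=n-1$, $x=(t,y)$, $\zeta=z(t+2)-4$, and $p_0=(2,0)$.
\end{itemize}
In both settings we take $d=100(m+n)$, and define
\[
\Psi=\psi(w)+|\zeta|^2,\qquad\Sigma=\{\Psi=0\}\cap(\overline D\times\overline B),\qquad\partial\Sigma=\Sigma\cap(\partial D\times\overline B).
\]
The curve $\Sigma$ lies in $\{|x|\le9\}$ and is singular at $p_0$. On $\partial\Sigma$ we have $|t|\ge1$, and the $x$-differential of $(q,\zeta)$ is injective. For real $\tau$, let $p_\tau$ be the point obtained from $p_0$ by changing the coordinate $t$ to $\tau$. In setting (ii) all these points lie on the fiber $z=2$.

\begin{prop}\label{prop:dip}
Let $g\in C^\infty(\partial D\times\overline B)$ be strictly psh in $x$, with $|g|<\mu_0$. Let $\ell$ be a holomorphic polynomial with $|2\re\ell|<\mu_0$ on $\overline D\times\overline B$. Suppose that for some $\delta>0$,
\begin{equation}\label{eq:contact}
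g\ge2\re\ell+2\delta\Psi,\quad\text{with equality on }\partial\Sigma.
\end{equation}
Let $E$ be a smooth real function equal to $2\re F$ near $\partial\Sigma$. Then for each sufficiently small $\varepsilon>0$ there is $T\ge1$ such that the following holds for all large $k$. With $\kappa=\varepsilon k^\gamma$ and $g_k=g+\frac\kappa kE$, the potential $u_k$ associated to the boundary data $\widehat{g_k}$ satisfies
\[
u_k(p_\tau)+u_k(p_{-\tau})-2u_k(p_0)\ge\frac1k,\qquad\tau=\frac T\kappa.
\]
\end{prop}

\begin{proof}
\emph{Step 1: an upper bound at $p_0$.} In setting (i), let $\Delta$ be the unit disc and $z(t)=(t,0)$. In setting (ii), let $\Delta=\{1<|t+2|<4\}$ and $z(t)=4/(t+2)$. For $s\in H^0(X,L^k)$, let $\tilde s(t,y)$ be the restriction of $se^{-k\ell}$ to $\{\zeta=0\}$. For $t\ne0$ define
\[
\xi_t(s)=-d^{-N}\sum_{\eta\in Q^{-1}(\mathbf c)}\Big(\tilde s\,\frac{e^{-\kappa F}}{\kappa F}\Big)(t,t\eta).
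\]
Since $F(t,t\eta)\to0$ as $t\to0$, for fixed $k$ we have
\[
\xi_t(s)=-\frac{t}{d^N\kappa}\sum_{Q(y)=t^d\mathbf c}\frac{\tilde s(t,y)}{f(y)}+\tilde s(0,0)+o(1).
\]
Recall that $f$ is a multiple of the Jacobian of $Q$. By the residue formula \cite[Chapter 5]{GH}, the sum is a constant multiple of
\[
\int_{|Q_1|=\dots=|Q_N|=a}\frac{\tilde s(t,y)\,dy}{\prod_j(Q_j(y)-t^d\mathbf c_j)}
\]
for a small fixed $a>0$, so it is bounded near $t=0$. Thus $\xi_t$ extends holomorphically across $t=0$, with $\xi_0=e^{-k\ell(p_0)}\mathrm{ev}_0$.

On $\partial\Sigma$ we have $kg_k=2\re(k\ell+\kappa F)$ and $|F|\ge c$. By \eqref{eq:mean}, the dual norm of $\xi_t$ is at most $Ck^{n/2}/\kappa$ for $t\in\partial\Delta$. Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:up}
K(p_0)\le Ck^n\kappa^{-2}e^{2k\re\ell(p_0)}.
\end{equation}

\emph{Step 2: a lower bound at $p_{\pm\tau}$.} Let $D'\supset\overline D$ be a slightly larger ball or annulus. With $\Lambda$ and $S$ from Lemma \ref{lem:model}, put
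\[
\Phi=2\re\ell+\delta|\zeta|^2+\Lambda/k.
\]
After decreasing $\delta$ and then $\varepsilon$, we have $|\Phi|<\mu_0$ on $D'\times\overline B$. The function $\Phi$ is psh and uniformly Lipschitz. On $\partial D\times\overline B$ the difference $E-2\re(\chi F)$ vanishes near $\partial\Sigma$, so its modulus is at most $C\Psi$. For small $\varepsilon$, \eqref{eq:contact} therefore gives
\begin{equation}\label{eq:sub}
\widehat{g_k}\ge\widehat\Phi-C/k\quad\text{on }\partial D\times X.
\end{equation}

Let $\theta_0(x)$ be a cutoff supported in $\{|x|<20\}$ and equal to $1$ on $\{|x|\le15\}$. Then $\tilde G=\theta_0e^{k\ell}S$ is a smooth section of $L^k$ on $D'\times X$. Write $|\cdot|_\Phi$ for the pointwise norm of $h^ke^{-k\widehat\Phi}$. Since $\Psi\ge c$ on the support of $d\theta_0$, Lemma \ref{lem:model} gives
\[
|\tilde G|_\Phi^2\le Ce^{-\delta k\Psi/2},\qquad|\bar\partial\tilde G|_\Phi^2\le Ck^{-20(m+n)}.
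\]
Apply (H) with the weight $(k-a_0)\widehat\Phi+|z|^2$, where $a_0$ is a large constant. This weight differs from $k\widehat\Phi$ by $O(1)$, so we get $W$ with $\bar\partial W=\bar\partial\tilde G$ and $\int_{D'\times X}|W|_\Phi^2\le Ck^{-20(m+n)}$.

On a ball $B'$ of radius $1/k$ about a point $p$, the local weight $k(\varphi+\widehat\Phi)$ varies by $O(1)$. The interior estimate
\[
|W(p)|^2\le Ck^{2(m+n)}\int_{B'}|W|^2+Ck^{-2}\sup_{B'}|\bar\partial W|^2
\]
then shows that $|W|_\Phi^2\le Ck^{-18(m+n)}$ on $\overline D\times X$.

The section $G=\tilde G-W$ is holomorphic. For $z\in\partial D$ we have $\int_Be^{-\delta k\Psi(z,\cdot)/2}\le Ck^{-n}$, because the $x$-differential of $(q,\zeta)$ is injective on $\partial\Sigma$. With \eqref{eq:sub} this gives $H_k(\widehat{g_k})(G)\le Ck^{-n}$ on $\partial D$.

If $k^{-1}\le|\tau|\le k^{-1/2}$, then $k\Phi(p_\tau)=2k\re\ell(p_\tau)+O(1)$. Hence $|G(p_\tau)|\ge\frac12|\tau|e^{k\re\ell(p_\tau)}$, and Lemma \ref{lem:basic}(b) gives
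\begin{equation}\label{eq:low}
K(p_\tau)\ge ck^n\tau^2e^{2k\re\ell(p_\tau)}.
\end{equation}

\emph{Step 3.} Take $\tau=T/\kappa$, which lies in the above range for large $k$. The second differences of $\re\ell$ and $\varphi$ are $O(\tau^2)=O(1/k)$. By \eqref{eq:up} and \eqref{eq:low},
\[
k\big(u_k(p_\tau)+u_k(p_{-\tau})-2u_k(p_0)\big)\ge4\log T-C,
\]
with $C$ independent of $T$. It remains to choose $T$ large.
\end{proof}

The proposition and its proof are unchanged if the model is translated in $y$ by a vector of length at most one.

\subsection{Construction of the boundary data}

Choose a unit vector $\mathbf a\in\C^N$ lying on none of the lines $\C(\eta-\eta')$, where $\eta,\eta'\in Q^{-1}(\mathbf c)$. For $\sigma>0$, the curve $V_\sigma=V+(0,\sigma\mathbf a)$ is then disjoint from $V_0=V$. All functions of $w$ below are considered on $\{|w|\le45\}$.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
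Put $\Gamma=|\zeta|^2$ in setting (i), and $\Gamma=|z|^2|t+2|^2$ in setting (ii). Then $\Gamma=|\zeta|^2+2\re\ell_0$, with $\ell_0=0$ and $\ell_0=4\zeta+8$ respectively. Our data will have the form $\widehat g$ with $g=\mu\Gamma+b(w)$. In setting (ii) such data are rotation invariant, so $u_k$ is a Bergman geodesic, and $u_k(2,\cdot)$ is its midpoint. We may therefore treat both parts together.

Let $b_0$ be the function from Lemma \ref{lem:b0} below. For small $\mu>0$, both $\mu\Gamma+\mu^2b_0$ and $\mu\Gamma+\mu^2(b_0+\psi)$ are strictly psh in $x$. In setting (ii) this uses $\partial_t\partial_{\bar t}\Gamma\ge1$. We also take $\mu$ so small that these functions and $2\mu\re\ell_0$ have modulus less than $\mu_0/2$.

\emph{The case $N\ge3$.} The function $g=\mu\Gamma+\mu^2(b_0+\psi)$ satisfies \eqref{eq:contact} with $\ell=\mu\ell_0$. Choose $E$ depending only on $w$. Since $\gamma=1$, the function $g_k=g+\varepsilon E$ is independent of $k$, and for small $\varepsilon$ it defines regular data. Proposition \ref{prop:dip} gives
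\[
u_k(p_\tau)+u_k(p_{-\tau})-2u_k(p_0)\ge\frac\varepsilon T\,\tau,\qquad\tau=\frac T{\varepsilon k},
\]
for all large $k$. Along a subsequence converging in $C^1$ near $p_0$, the left side would be $o(\tau)$. So there is no such subsequence.

\emph{The case $N=2$.} Now $\kappa/k\to0$, and we superpose infinitely many perturbations. Start from $b^{(0)}=\mu^2b_0$ and $k_0=1$. We construct integers $k_j\nearrow\infty$ and smooth functions $b^{(j)}\ge0$, each vanishing on $V_\sigma\cap\{|t|\ge1/2\}$ for all sufficiently small $\sigma\ge0$, such that
\begin{equation}\label{eq:small}
\|b^{(j)}-b^{(j-1)}\|_{C^j}\le2^{-j}\mu_1/k_{j-1}.
\end{equation}
Here $\mu_1\le1/8$ is fixed. We also take the increments so small in $C^2$ that the bound by $\mu_0$ and uniform strict plurisubharmonicity in $x$ persist at each stage and in the limit.

Given $b^{(j-1)}$, choose $0<\sigma<1/j$ such that it vanishes on $V_\sigma\cap\{|t|\ge1/2\}$. Let $\psi_\sigma$ be the corresponding translate of $\psi$. By the Nullstellensatz there is a polynomial $\Pi(w)$ equal to $1$ on $V_\sigma$ and to $-1$ on $V$. For large $M$, the function
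\[
\Theta=\rmax(0,\psi_\sigma+2M\re\Pi)
\]
vanishes near $V$, and equals $\psi_\sigma+2M\re\Pi>0$ near $V_\sigma$. So for small $\epsilon_j>0$, the function $g=\mu\Gamma+b^{(j-1)}+\epsilon_j\Theta$ satisfies \eqref{eq:contact} for the translated model, with $\ell=\mu\ell_0+\epsilon_jM\Pi$.

Apply Proposition \ref{prop:dip} with a function $E(w)$ supported in $\{\Theta>0\}$, obtaining $\varepsilon$ and $T$. Set
\[
b^{(j)}=b^{(j-1)}+\epsilon_j\Theta+\varepsilon k_j^{-1/3}E.
\]
Having taken $\epsilon_j$ small, we take $k_j$ so large that the proposition applies, \eqref{eq:small} holds, $b^{(j)}\ge0$, and $T/\varepsilon\le\log k_j$. Since $b^{(j)}=b^{(j-1)}$ near $V$, the induction continues.

The limit $b$ of the $b^{(j)}$ is smooth, and $\mu\Gamma+b$ defines regular data. By \eqref{eq:small} and Lemma \ref{lem:basic}(c), passing from $b^{(j)}$ to $b$ changes $u_{k_j}$ by at most $1/(8k_j)$. So for the limiting data, $u_{k_j}$ has a second difference of size at least $1/(2k_j)$. Its step is $\tau_j\le k_j^{-2/3}\log k_j$, and its center tends to $p_0$. On any neighborhood of $p_0$ (inside the fiber $z=2$ in setting (ii)) we conclude that
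\[
\|u_{k_j}\|_{C^{1,\alpha}}\ge ck_j^{-1}\tau_j^{-1-\alpha}\ge ck_j^{(2\alpha-1)/3}(\log k_j)^{-2},
\]
which tends to infinity when $\alpha>1/2$.
\end{proof}

\begin{lemma}\label{lem:b0}
There is a smooth function $b_0(w)\ge0$, strictly psh in $y$, that vanishes on $V_\sigma\cap\{|t|\ge1/2\}$ for all sufficiently small $\sigma\ge0$.
\end{lemma}

\begin{proof}
Over $\{|t|\ge1/4\}$, the set $\{\psi\le2a\}$ splits for small $a>0$ into disjoint neighborhoods of the graphs $y=t\eta$. On each of them put $\rho=\dist(y-t\eta,\mathbb R\mathbf a)^2$. This function is strictly psh in $y$, since a real line is totally real.

Let $b_1=\rmax(a'\rho,\psi-a)$ on $\{\psi\le2a\}$, and $b_1=\psi-a$ elsewhere. If $a'>0$ and the width of the regularization are small, then $b_1$ is smooth, nonnegative, and equal to $a'\rho$ near $V$. By \eqref{eq:levi} it is strictly psh in $y$. We take $b_0=\vartheta(t)b_1+(1-\vartheta(t))|y|^2$, where $0\le\vartheta\le1$ is smooth, vanishes for $|t|\le1/3$, and equals $1$ for $|t|\ge1/2$.
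\end{proof}

\end{document}
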